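# The Kerr metric as an exact deformation of an embedded Schwarzschild space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kerr family is obtained as a convergent Einsteinian deformation of an embedded Schwarzschild space-time, with the spin $a$ as the deformation parameter. For $|a|\le\sqrt3M/2$ the whole exterior is embedded analytically in a flat space of nine dimensions. Nine is shown to be the least possible dimension if time translations, rotations and the $t$–$\varphi$ reflection are realized by ambient isometries.

For every $|a|<M$ we also construct an analytic embedding in ten dimensions which contains the exterior and crosses the future event horizon. The best earlier embedding crossing the horizon uses twelve dimensions and has no Schwarzschild limit.

## 1. Introduction

An isometric embedding replaces the metric of a space-time by a set of scalar functions, the coordinates of a flat ambient space. For the Schwarzschild metric six functions suffice, as shown by Kasner [1] and Fronsdal [2]. Kerner and Vitale [3] proposed to reach neighbouring vacuum solutions by deforming such functions and imposing Einstein's equations order by order. They found two particular first-order deformations of the Schwarzschild embedding. To describe rotation they turned to Kuzeev's nine-dimensional embedding of the Kerr metric [4]. They observed that it contains $\sqrt a$, and so is not a power series in the spin.

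Kuzeev's embedding has other shortcomings. Two of its functions are defined only implicitly, and we know of no proof that they exist on the whole exterior. It also does not extend smoothly across the horizon [5]. Markov and Sheykin [5] have recently found an elementary embedding of the ingoing region $r>0$ in twelve dimensions, five of them timelike. To our knowledge this is the lowest dimension in which the Kerr horizon has been crossed. As its authors point out, their embedding has no Schwarzschild limit.

In this article we prove three results.

* For $|a|\le\sqrt3M/2$ the whole Kerr exterior has a symmetric embedding in nine dimensions, two of them timelike. It is analytic in the point and in $a$, including $a=0$ (Theorem 1).
* No rotating Kerr exterior has a symmetric embedding in eight or fewer dimensions, in any signature (Theorem 2).
* For every $|a|<M$ there is an embedding in ten dimensions which covers the exterior, the future event horizon, and the interior down to any radius larger than $|a|$. It too is analytic in $a$ (Theorem 3).

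The passage from spherical to axial symmetry sought in [3] is thus carried out to all orders.

Several ingredients are borrowed. The removal of Killing directions by rotating planes is Kuzeev's device, systematized in [6]. Null rotations were used to represent Schwarzschild time in [7, 8]. Small parameters were used for global immersions of surfaces by Poznyak [9], and our convergence estimate follows Nagumo's method [10]. The new step is to use a null coordinate, which the representation of time supplies anyway, to solve the remaining two-dimensional problem globally with only two more dimensions.

## 2. Isometric embeddings and their symmetries

### 2.1 The Kerr metric

We use the signature $(-+++)$, fix $M>0$, and write

$$c=\cos\theta,\quad s=\sin^2\theta,\quad P=a^2c^2,\quad \Sigma=r^2+P,\quad H=\frac{2Mr}{\Sigma},$$

$$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \sigma_+=r_+^2+a^2=2Mr_+ .$$

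In Boyer–Lindquist coordinates

$$g=(H-1)dt^2-2aHs\,dt\,d\varphi+\rho^2d\varphi^2+h,\tag{1}$$

where $\rho^2=s(r^2+a^2+a^2Hs)$ and $h=\Sigma(dr^2/\Delta+d\theta^2)$. Equivalently,

$$\Sigma\,(g-h)=-\Delta\,(dt-as\,d\varphi)^2+s\,\big((r^2+a^2)d\varphi-a\,dt\big)^2.\tag{2}$$

Regularity on the axis will follow from the identity

$$\Sigma-c^2\rho^2/s=s\,(r^2-PH).\tag{3}$$

The *exterior* is the region $r>r_+$, axis included.

### 2.2 The embedding functions

Let $E^{p,q}$ be flat space with $p$ spacelike and $q$ timelike dimensions. An embedding $z$ into it is isometric if $g=\eta_{AB}\,dz^Adz^B$.

We call $z$ *equivariant* if the group $\mathbb R\times SO(2)$ of time translations and rotations acts continuously on $E^{p,q}$ by affine isometries, and $z$ intertwines the two actions. We call $z$ *symmetric* if the same holds for the group extended by the reflection $(t,\varphi)\mapsto(-t,-\varphi)$.

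"Analytic on a set" always means real-analytic on a neighbourhood of that set.

## 3. Embedding of a residual two-dimensional form

### 3.1 General setting

Once the Killing directions have been removed, a quadratic form in two variables remains:

$$k=E\,dy^2+2F\,dy\,dc+G\,dc^2.$$

We let it depend on a parameter $p$, on which $d$ does not act.

Let $I$ be a compact interval and $J$ an open interval. Let $\mathcal D$ be a relatively closed subset of $I\times J\times[-1,1]$, with coordinates $(p,y,c)$. We assume that:

* every slice of $\mathcal D$ at fixed $(p,y)$ is an interval containing $c=0$;
* $k$ is analytic on $\mathcal D$, and $G>0$ there.

No assumption is made on the determinant or curvature of $k$, or on its growth at the ends of $J$. We look for a complex function $Z$ and a real function $w$ such that

$$k=|dZ|^2+2\,dy\,dw.\tag{4}$$

### 3.2 Reduction to a Cauchy problem

Replace $c$ by $S=\int_0^c\sqrt G\,dc$. The form $k-dS^2$ has no $dS^2$ term, and its mixed term is removed by one integration in $S$. This gives

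$$k=dS^2+U\,dy^2+2\,dy\,dw_0$$

with $U$ and $w_0$ analytic. Put $f=-U_S/2$. It suffices to find $Z$ with

$$|Z_S|=1,\qquad \operatorname{Re}(Z_{yy}\bar Z_S)=f.\tag{5}$$

Indeed, the second equation says that the form

$$\tfrac12(U-|Z_y|^2)\,dy-\operatorname{Re}(Z_y\bar Z_S)\,dS$$

is closed. Integrate it along $S=0$ from a fixed point of $J$, and then in $S$. If $w_1$ is the resulting primitive, (4) holds with $w=w_0+w_1$.

Let $\beta(y)>0$ be an analytic function on $J$, to be chosen. Consider the Cauchy problem

$$\gamma_S=\partial_yQ,\qquad \nu_S=\gamma_y-fQ,\qquad Q=\frac{f_S+\gamma^2}{\nu},\qquad (\gamma,\nu)|_{S=0}=(0,1/\beta).\tag{6}$$

Given a solution, put $\alpha=\int_0^SQ\,dS$, so that $\alpha_y=\gamma$. Define $Z$ by integrating

$$Z_{yy}|_{S=0}=f|_{S=0}+i/\beta,\qquad Z_S=e^{i\alpha}.$$

The difference $Z_{yy}-(f+i\nu)e^{i\alpha}$ vanishes at $S=0$. Its $S$-derivative is

$$\big[(\nu Q-f_S-\gamma^2)+i(\gamma_y-\nu_S-fQ)\big]e^{i\alpha}=0 .$$

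Hence (5) holds. It remains to choose $\beta$ so that the solution of (6) exists along the whole of every slice.

### 3.3 Choice of the small parameter

The part of $\mathcal D$ over a compact subset of $J$ is compact. There is therefore a continuous function $L\ge1$ on $J$ with the following property. For each $(p_1,y_1)\in I\times J$, and with $L=L(y_1)$, the function $f$ is holomorphic on the complex domain

$$|p-p_1|<1/L,\qquad |y-y_1|<1/L,\qquad \operatorname{dist}\big(S,\text{slice over }(p_1,y_1)\big)<1/L,\tag{7}$$

and $|f|,|f_S|,|S|\le L$ there.

The plane domain

$$\mathcal O=\{y+iy':\ y\in J,\ |y'|<10^{-3}L(y)^{-3}\}$$

is simply connected and invariant under conjugation. Let $\Phi$ map it conformally onto the strip $|\operatorname{Im}\Phi|<4$, with $\Phi$ real and increasing on $J$. We choose

$$\beta=(7\Phi')^{-2}.$$

Let $\delta$ be the distance from $y_1\in J$ to $\partial\mathcal O$. Koebe's one-quarter theorem, applied to $\Phi^{-1}$, gives $1/\Phi'(y_1)\le\delta$. Koebe's distortion theorem gives $|\Phi'(y)|\ge\frac4{27}\Phi'(y_1)$ for $|y-y_1|\le\delta/2$. (For both theorems see [11].) Consequently

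$$0<|\beta(y)|\le\delta^2\quad\text{for }|y-y_1|\le\delta/2,\qquad\text{and}\qquad \delta\le10^{-3}L^{-3}.\tag{8}$$

### 3.4 Convergence of the series

Fix $(p_1,y_1)$, and work on the part of (7) where $\varrho=\delta/2-|y-y_1|$ is positive. Write $\nu=1/\beta+\mu/(2\delta^2)$ and $\mathbf u=(\gamma,\mu)$. For $|\gamma|,|\mu|\le1$, (8) gives $|Q|\le4L\delta^2$. Problem (6) is the case $\epsilon=\delta^2$ of

$$\mathbf u_S=\epsilon\,\big(\partial_y[\mathsf A(\mathbf u)]+\mathsf B(\mathbf u)\big),\qquad \mathbf u|_{S=0}=0,\tag{9}$$

where $\mathsf A=(Q/\delta^2,\,2\gamma)$ and $\mathsf B=(0,-2fQ)$. These are holomorphic in $(p,y,S,\mathbf u)$, and their components are bounded by $8L^2$ for $\mathbf u$ in the closed unit bidisc.

Substitute $\mathbf u=\sum_{j\ge1}\epsilon^j\mathbf u_j$. Each $\mathbf u_{j+1}$ is obtained from the preceding terms by one quadrature. Let $b(x)=\sum_{j\ge1}b_jx^j$ solve

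$$b=\frac{32L^2x}{(1-b)^2}.$$

Its coefficients are positive, and it converges, with sum at most $1/3$, for $0\le x\le1/(216L^2)$. We claim that, componentwise,

$$|\mathbf u_j|\le b_j\,(|S|/\varrho)^j.\tag{10}$$

Suppose this holds up to order $j\ge0$. By Cauchy's estimates in $\mathbf u$, the coefficients of $\epsilon^j$ in $\mathsf A(\mathbf u)$ and $\mathsf B(\mathbf u)$ are bounded by $\frac14b_{j+1}(|S|/\varrho)^j$. Nagumo's lemma [10] says that a holomorphic function bounded by $\varrho^{-j}$ has derivative bounded by $e(j+1)\varrho^{-j-1}$. Integrating along the segment from $0$ to $S$, and using $\varrho\le1$, we get

$$|\mathbf u_{j+1}|\le\frac{e(j+1)+1}{4(j+1)}\,b_{j+1}\,(|S|/\varrho)^{j+1}.$$

Since $e+1<4$, this proves (10).

For $|y-y_1|<\delta/4$ and $\epsilon=\delta^2$ we have

$$\epsilon|S|/\varrho\le4\delta L\le1/(250L^2).$$

The series therefore converges uniformly to a holomorphic solution, for all $S$ in (7). This solution is real for real arguments.

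The real boxes so obtained cover the domain. If two of them meet, their intersection is a box meeting $S=0$. The two solutions agree there, because (6) determines their Taylor series in $S$. Finally $|\alpha|\le4L^2\delta^2<1$, so $\operatorname{Re}Z_S>0$. We have proved:

**Lemma.** *Under the assumptions of Section 3.1 there are functions $Z$ and $w$, analytic on $\mathcal D$ in $(p,y,c)$, which satisfy (4) and $\operatorname{Re}Z_c>0$.*

## 4. The Kerr exterior in nine dimensions

### 4.1 Removal of the Killing directions

We use two rotating planes, one of which turns with the angular velocity $\Omega=a/\sigma_+$ of the horizon. This choice removes the square root of $a$. Put

$$m=\frac{\sigma_+}{r_+^2+P},\qquad Y=\frac Hm=\frac{r\,(r_+^2+P)}{r_+(r^2+P)},\qquad f_1=r^2+a^2-\sigma_+Y,\qquad f_2=\sigma_+H .$$

Using $a^2s/\sigma_+=1-1/m$, comparison with (1) gives

$$g=sf_1\,d\varphi^2+sf_2\,(d\varphi-\Omega\,dt)^2-(1-Y)\,dt^2+h.\tag{11}$$

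At fixed $c$, the function $Y$ falls from $1$ to $0$, with $\partial_rY<0$, as $r$ runs from $r_+$ to infinity. Thus

$$y=\sqrt{1-Y}\in(0,1)$$

can replace $r$ as a coordinate on the exterior. There we also have $f_1>r^2-r_+^2\ge\Delta>0$. Define

$$z_1=\sqrt{f_1}\,\sin\theta\,e^{i\varphi},\qquad z_2=\sqrt{f_2}\,\sin\theta\,e^{i(\varphi-\Omega t)}.$$

Then (11) becomes

$$g=|dz_1|^2+|dz_2|^2-y^2dt^2+k,\tag{12}$$

with $k=h-(d\sqrt{sf_1})^2-(d\sqrt{sf_2})^2$. Since $f_1+f_2=\rho^2/s$, identity (3) gives

$$k=\frac\Sigma\Delta dr^2+(r^2-PH)\,dc^2+c\,dc\,d(f_1+f_2)-\frac s4\Big(\frac{df_1^2}{f_1}+\frac{df_2^2}{f_2}\Big).\tag{13}$$

This form is analytic in $(a^2,y,c)$ on

$$\mathcal D=[0,3M^2/4]\times(0,1)\times[-1,1].$$

### 4.2 Positivity of the residual form

At fixed $y$ we have $\partial_cf_1=2rr_c$ and $\partial_cf_2=-2a^2c\,m^2Y$. The coefficient of $dc^2$ in the coordinates $(y,c)$ is therefore

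$$G=r^2-PY(m+m^2+m^3)+2c\,r\,r_c+r_c^2\Big(\frac\Sigma\Delta-\frac{sr^2}{f_1}\Big).\tag{14}$$

For $r>r_+$ the function $Y$ increases with $P$ and decreases with $r$, so $c\,r_c\ge0$. The last bracket is nonnegative because $f_1>\Delta$.

The condition $|a|\le\sqrt3M/2$ is equivalent to $3a^2\le r_+^2$. For $j=1,2,3$, the function $Pm^j$ increases with $P$ on $[0,r_+^2/2]$, and $m=1$ at $P=a^2$. Hence $P(m+m^2+m^3)\le3a^2$, and

$$G\ge r^2-3a^2Y>0 .$$

### 4.3 The embedding and its expansion in the spin

The Lemma, with parameter $p=a^2$, now provides $Z$ and $w$. Set

$$z=\big(z_1,\ z_2,\ Z,\ yt,\ y,\ w+\tfrac12yt^2\big)\in\mathbb C^3\times\mathbb R^3.\tag{15}$$

By (4) and (12),

$$g=|dz_1|^2+|dz_2|^2+|dZ|^2-\big(d(yt)\big)^2+2\,dy\,d\big(w+\tfrac12yt^2\big).$$

So $z$ is an isometric immersion in $E^{7,2}$. It is analytic on the axis, because $c$ and $\sin\theta\,e^{i\varphi}$ are analytic functions on the sphere.

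From $z$ one recovers $y$ and $t$, then $c$ from the increasing function $\operatorname{Re}Z$, and then $\sin\theta\,e^{i\varphi}$ from $z_1$. Each step is continuous, so $z$ is an embedding.

Rotations multiply $z_1$ and $z_2$ by a phase. Time translations rotate $z_2$ and act on the last three coordinates by a null rotation. The reflection conjugates $z_1$ and $z_2$ and reverses $yt$. We arrive at the first result.

**Theorem 1.** *For $|a|\le\sqrt3M/2$, formula (15) is a symmetric isometric embedding of the entire Kerr exterior in $E^{7,2}$. It is jointly analytic in the point and in $a$. At $a=0$ it is an embedding of the Schwarzschild exterior of mass $M$.*

In particular, on each compact subset of $r>2M$ the series $z=z^{(0)}+az^{(1)}+a^2z^{(2)}+\dots$ converges for small $a$. It is an Einsteinian deformation, in the sense of [3], at every order.

All ingredients of (15) except $\Omega$ are even in $a$. Hence $z^{(1)}$ has a single nonzero complex component,

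$$z_2^{(1)}=-\frac{it}{4M^2}\,z_2^{(0)},\qquad z_2^{(0)}=\sqrt{\frac{8M^3}r}\,\sin\theta\,e^{i\varphi}.$$

It induces the Lense–Thirring term $-(4Ma/r)\sin^2\theta\,dt\,d\varphi$. Rotation appears at first order because the second plane is already occupied in the undeformed embedding.

## 5. Symmetric embeddings in fewer dimensions

### 5.1 Reduction to a surface

Let $0<|a|\le M$. Suppose that the exterior has a smooth symmetric isometric embedding in a flat space of dimension at most eight. By adding constant coordinates we may take the dimension to be eight.

Place the origin at a point fixed by the compact group generated by the rotations and the reflection. The ambient space splits orthogonally as $\mathcal E_0\oplus\mathcal E_1$. The rotations fix $\mathcal E_0$, and they act with positive integer weights on $\mathcal E_1$, which is a complex space with a nondegenerate Hermitian form. Time translations commute with rotations. They therefore act affinely on $\mathcal E_0$, and as $e^{-it\mathsf T}$ on $\mathcal E_1$, where $\mathsf T$ is Hermitian and preserves the weights.

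The axis is a non-flat surface mapped into $\mathcal E_0$. Hence $\dim\mathcal E_0\ge3$ and $\dim_{\mathbb C}\mathcal E_1\le2$.

Put $\omega=-g_{t\varphi}/\rho^2=aHs/\rho^2$. Near the axis, components of weight at least two are $O(\theta^2)$, while $\rho$ has exact order $\theta$. So weight one occurs. If it occurred only once, $\omega$ would equal the corresponding eigenvalue of $\mathsf T$ all along the axis. But there $\omega=2Mar/(r^2+a^2)^2$ is not constant. Thus $\mathcal E_1=\mathbb C^2$ with weight one, and $\dim\mathcal E_0=4$.

The $\mathcal E_1$-component of the embedding is $\rho\,e^{i\varphi}e^{-it\mathsf T}n(r,\theta)$, with

$$\langle n,n\rangle=1,\qquad \langle n,\mathsf Tn\rangle=\omega .$$

The reflection acts antilinearly, commutes with $\mathsf T$ and fixes $n$. So $n$ lies in a real two-plane preserved by $\mathsf T$. By the Cayley–Hamilton theorem, $\mathsf T^2=B\,\mathsf T+C$ with real constants $B$ and $C$.

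The vector $\mathsf Tn-\omega n$ has squared norm

$$q=C+B\omega-\omega^2,$$

which is nonzero for large $r$. Both this vector and $dn$ lie on the line orthogonal to $n$. Since $d\omega=2\langle dn,\mathsf Tn-\omega n\rangle$, we get $\langle dn,dn\rangle=d\omega^2/4q$. The $\mathcal E_0$-component of the embedding thus induces, on the surface $t=\varphi=0$, the form

$$k=h-d\rho^2-\frac{\rho^2d\omega^2}{4q}.\tag{16}$$

Its time derivative has squared norm $g_{tt}-\rho^2(B\omega+C)=\pm u^2$, where

$$u=\big|\,1-H+aBHs+C\rho^2\,\big|^{1/2}.\tag{17}$$

We work near the equator at large $r$. There $u>0$, and the expansions below show that $k$ is positive definite.

Split $\mathcal E_0=\mathcal E_+\oplus\mathcal E_-$ under the reflection. The surface lies in $\mathcal E_+$, and along $\mathcal E_+$ the generator of time translations takes values in $\mathcal E_-$. So $\dim\mathcal E_+$ is $2$ or $3$.

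* If $\dim\mathcal E_+=2$, the Gaussian curvature $K$ of $k$ vanishes.
* If $\dim\mathcal E_+=3$, then $\mathcal E_-$ is a line, and $u$ is the restriction of an affine function on $\mathcal E_+$.

In the second case let $\kappa$ be the squared norm of the gradient of that affine function. The Hessian of $u$ is the scalar product of this gradient with the second fundamental form. The Gauss equation then gives Darboux's equation

$$\det{}_k(\nabla^2u)=K\,(\kappa-|\nabla u|^2).\tag{18}$$

We now exclude both cases.

### 5.2 Expansion along the equator

Use the coordinates $r$ and $\zeta=r\cos\theta$. By parity in $\zeta$,

$$k=\big(E_0+E_2\zeta^2+\dots\big)dr^2+2\big(F_1\zeta+\dots\big)dr\,d\zeta+\big(1+O(\zeta^2)\big)d\zeta^2,$$

and $u=u_0+u_2\zeta^2+\dots$, with coefficients depending on $r$. On $\zeta=0$ we have

$$K=-\frac1{E_0}\Big(E_2-F_1'+\frac{F_1E_0'}{2E_0}\Big),\qquad |\nabla u|^2=\frac{u_0'^2}{E_0},\tag{19}$$

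$$\det{}_k(\nabla^2u)=\Big(\frac{u_0''}{E_0}-\frac{u_0'E_0'}{2E_0^2}\Big)\Big(2u_2-\frac{u_0'F_1}{E_0}\Big).\tag{20}$$

Below, $O(r^{-j})$ denotes $r^{-j}$ times an analytic function of $(1/r,\zeta/r)$ near the origin, so remainders may be differentiated. For a quadratic form it refers to the components in $dr$ and $d\zeta$.

With $\rho_0^2=(r^2+a^2)s$ one has

$$h=d\zeta^2+d\rho_0^2+\frac{2Mr\Sigma}{\Delta(r^2+a^2)}dr^2,$$

$$\rho-\rho_0=\frac{Ma^2s^{3/2}}{r^2}+O(r^{-4}),\qquad \omega=\frac{2Ma}{r^3}+O(r^{-5}).$$

It follows that

$$d\rho_0^2-d\rho^2=2Ma^2\Big[\Big(\frac2{r^3}-\frac{5\zeta^2}{r^5}\Big)dr^2+\Big(\frac\zeta{r^4}+\frac{5\zeta^3}{r^6}\Big)dr\,d\zeta-\frac{3\zeta^2}{r^5}d\zeta^2\Big]+O(r^{-5}).$$

Suppose first that $(B,C)\ne(0,0)$. Put $\ell=0$ if $C\ne0$, and $\ell=1/(aB)$ if $C=0$. Then

$$\frac{\rho^2d\omega^2}{4q}=\frac{9Ma^2\ell\,s}{2r^3}\,dr^2+O(r^{-5}).$$

Collecting terms, we find

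$$E_0=\frac{2M}r+\frac{4M^2}{r^2}+O(r^{-3}),\qquad F_1=\frac{Ma^2}{r^4}+O(r^{-6}),$$

$$E_2=Ma^2\Big(\frac{9\ell/2-8}{r^5}+\frac{4M}{r^6}\Big)+O(r^{-7}).$$

By (19),

$$-E_0K=Ma^2\Big(\frac{9(\ell-1)}{2r^5}+\frac{3M}{r^6}\Big)+O(r^{-7}).\tag{21}$$

If instead $B=C=0$, then $-\rho^2d\omega^2/4q=\frac94s\,dr^2+O(r^{-2})$. This gives $E_0\to9/4$, $F_1=O(r^{-3})$ and $K\sim r^{-2}$.

In all cases $K\ne0$ at large $r$, which excludes $\dim\mathcal E_+=2$. Equation (18) fails in each of the following four cases.

1. **$C\ne0$.** Here $u_0\sim|C|^{1/2}r$ and $2u_2\sim-|C|^{1/2}/r$. The left side of (18) is asymptotic to $-|C|/(4Mr)$. The right side is $O(r^{-3})$.

2. **$C=0$ and $aB\ne0,1$.** Here $u_0=1-M(1-aB)/r+O(r^{-2})$ and $u_2\sim-MaB/r^3$. The left side is asymptotic to $\frac32MaB(1-aB)\,r^{-5}$. The right side has exact order $r^{-4}$ if $\kappa\ne0$, and is $O(r^{-7})$ if $\kappa=0$.

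3. **$C=0$ and $aB=1$.** Here $u^2=1-Hc^2$. On the equator $du=0$, and the left side vanishes. The gradient of the affine function is nonzero and orthogonal to a spacelike plane in a three-dimensional space, so $\kappa\ne0$. The right side $K\kappa$ does not vanish.

4. **$B=C=0$.** Here $u_0=1-M/r+O(r^{-2})$ and $u_2=O(r^{-5})$. The left side is $O(r^{-8})$. The right side has exact order $r^{-2}$ if $\kappa\ne0$, and $r^{-6}$ if $\kappa=0$.

This contradiction establishes the second result.

**Theorem 2.** *For $0<|a|\le M$ the Kerr exterior has no smooth symmetric isometric embedding in any $E^{p,q}$ with $p+q\le8$. For $0<|a|\le\sqrt3M/2$ the least dimension of such an embedding is therefore exactly nine.*

## 6. Crossing the horizon in ten dimensions

### 6.1 The rotating components

Fix $0<a_0<r_0\le M$, and let $|a|\le a_0$ and $r\ge r_0$. Since $r_-\le|a|<r_0<r_+$, the only horizon in this range is $r=r_+$. Introduce the ingoing coordinates

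$$v=t+r+\frac{2M}{r_+-r_-}\big(r_+\log|r-r_+|-r_-\log(r-r_-)\big),\qquad \tilde\varphi=\varphi+\frac a{r_+-r_-}\log\frac{|r-r_+|}{r-r_-}.$$

In these coordinates

$$g=(H-1)dv^2+2\,dv\,dr-2as\,dr\,d\tilde\varphi-2aHs\,dv\,d\tilde\varphi+\rho^2d\tilde\varphi^2+\Sigma\,d\theta^2 .\tag{22}$$

Put

$$R=\sqrt H\sin\theta,\qquad \sigma=\frac{\rho^2}{R^2}=\frac{r^2+a^2}H+a^2s=r^2+a^2+\frac\Delta H .$$

The quotient $(\sigma-\sigma_+)/(r-r_+)=r+r_++(r-r_-)/H$ is positive and analytic.

With a constant $\lambda\ge0$ to be chosen later, define

$$A(\sigma)=\frac a{r_+-r_-}\Big(\log|\sigma-\sigma_+|+\int_0^{\sigma-\sigma_+}\frac{e^{-\lambda x}-1}x\,dx\Big),$$

$$\psi=\varphi+A,\qquad \chi=at+\sigma_+A+\frac a{r_+-r_-}\int_0^{\sigma-\sigma_+}e^{-\lambda x}dx .$$

Then

$$A'=\frac{a\,e^{-\lambda(\sigma-\sigma_+)}}{(r_+-r_-)(\sigma-\sigma_+)},\qquad d\chi=a\,dt+\sigma\,dA .\tag{23}$$

The singular logarithms cancel in $\psi-\tilde\varphi$ and in $\chi-av$. Both differences are analytic in $(\lambda,a,r,c)$, also on the horizon. The functions

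$$\Psi_1=Re^{i\psi},\qquad \Psi_2=(\sigma-2i\chi)\Psi_1$$

are therefore analytic on the space-time. They induce the form

$$\operatorname{Re}(d\Psi_1\,d\bar\Psi_2)=dR\,d(\sigma R)+R^2(\sigma\,d\psi^2-2\,d\chi\,d\psi).\tag{24}$$

Off the horizon, the last bracket equals $\sigma\,d\varphi^2-2a\,dt\,d\varphi-2a\,dt\,dA-\sigma\,dA^2$. Subtracting (24) from $g$ thus leaves

$$\hat g=(H-1)dt^2+2aR^2dt\,dA+\sigma R^2dA^2+h-dR\,d(\sigma R).\tag{25}$$

This form involves only $dv$, $dr$ and $dc$, with coefficients independent of $v$ and $\tilde\varphi$. By (22) and (24) they are analytic across the horizon. They are also analytic at $c=\pm1$, because (3) gives

$$\Sigma\,d\theta^2-dR\,d(\sigma R)=(r^2-PH)dc^2+c\sigma\,dc\,dH-\frac{s\sigma}{4H}dH^2-\tfrac12\,d(Hs)\,d\sigma .\tag{26}$$

### 6.2 Removal of the time direction

Since $r>|a|$, we have $\partial_rH<0$. We can therefore use $y=H$ in place of $r$. Take

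$$\mathcal D=\Big\{(a,y,c):\ |a|\le a_0,\ \ 0<y<\frac{2M}{r_0},\ \ |c|\le1,\ \ y\le\frac{2Mr_0}{r_0^2+a^2c^2}\Big\}.$$

This set covers $r>r_0$, and its slices are intervals containing $c=0$.

Write $\hat g(\partial_v,\cdot)=(y-1)dv+b_1dy+b_2dc$. Define the Clebsch potentials $\tau$ and $x$ by

$$x_0=\int_0^cb_2\,dc,\qquad \tau_0=\partial_yx_0-b_1,\qquad \tau=v+\tau_0,\qquad x=x_0-(y-1)\tau_0 .$$

Then $\hat g(\partial_v,\cdot)=(y-1)d\tau+dx$. Hence

$$\hat g=(y-1)\,d\tau^2+2\,d\tau\,dx+k,\tag{27}$$

where $k$ is a form in $dy$ and $dc$, analytic on $\mathcal D$ and in $\lambda$.

We need its coefficient $G$, which is the value of $\hat g$ on the vector with $dy=d\tau=0$ and $dc=1$. Regard $r$ and $\sigma$ as functions of $(y,s)$. Differentiating $r^2+a^2(1-s)=2Mr/y$ gives

$$r_s=\frac{a^2r}{r^2-P},\qquad y\,r_y=-\frac{r\Sigma}{r^2-P}.$$

Put $D=2r^2/\big(H(r^2-P)\big)>0$ and $N=s\sigma_s-y\sigma_y$. Then

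$$\sigma_s=a^2(1+D),\qquad N=\sigma+(r^2+a^2)D .$$

Off the horizon, (25) gives $\hat g(\partial_v,\cdot)=(y-1)dt+a\,ys\,dA$. Taking the exterior derivative of our two expressions for this form yields

$$dy\wedge d\tau=dy\wedge(dt+aA'N\,ds).$$

On the vector in question we therefore have

$$dt=-aA'N\,ds,\qquad dA=A'\sigma_s\,ds,\qquad ds=-2c .$$

Substitution in (25) and (26) gives

$$G=\Gamma+4PA'^2\,g(V,V),\qquad V=N\partial_t+a(1+D)\partial_\varphi,$$

where

$$\Gamma=r^2-3PH-\frac{4Pr^2}{r^2-P}+\frac{4a^2Pr^2\Sigma}{\Delta\,(r^2-P)^2}.\tag{28}$$

By (2), $g(V,V)=-\Delta W$ with

$$\Sigma W=\Big(\frac{r^2+a^2}H+\Sigma D\Big)^2-\frac{a^2s\Delta}{H^2}.$$

Here $W>0$, because $a^2s\Delta<(r^2+a^2)^2$. Using (23) we obtain

$$G=\Gamma-\frac{4a^2P\,W\Delta\;e^{-2\lambda(\sigma-\sigma_+)}}{(r_+-r_-)^2(\sigma-\sigma_+)^2}.\tag{29}$$

The poles of the two terms at the horizon cancel, since $G$ is analytic there.

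### 6.3 Positivity of the residual form

We first show that $\Gamma>0$ for $r>r_+$. There are two cases.

Suppose $r^2>3a^2$. If $P=0$, then $\Gamma=r^2$. Otherwise put $X=2P/(r^2-P)$. Minimizing over $X$ gives

$$\Gamma=r^2\Big(1-2X+\frac{\Sigma X^2}{c^2\Delta}\Big)-3PH\ \ge\ r^2\Big(1-\frac{c^2\Delta}\Sigma\Big)-3PH=\frac{r^4s+2Mrc^2(r^2-3a^2)}\Sigma>0 .$$

Suppose $r^2\le3a^2$. Then $0<\Delta\le(r-|a|)^2\le(\sqrt3-1)^2a^2<\frac47a^2$, and $2Mr<r^2+a^2<2r^2$. With $\xi=P/r^2\in[0,1)$, (28) gives

$$\frac\Gamma{r^2}\ \ge\ 1-\frac{6\xi}{1+\xi}-\frac{4\xi}{1-\xi}+\frac{7\xi(1+\xi)}{(1-\xi)^2}\ \ge\ 1-\frac{6\xi}{1+\xi}+3\xi=\frac{1-2\xi+3\xi^2}{1+\xi}>0 .$$

Next we choose $\lambda$. From (29),

$$\partial_\lambda G=\frac{8a^2PW}{(r_+-r_-)^2}\;\frac\Delta{\sigma-\sigma_+}\;e^{-2\lambda(\sigma-\sigma_+)}\ \ge0 .\tag{30}$$

The quotient $\Delta/(\sigma-\sigma_+)$ is positive and analytic, so (30) holds on the horizon as well. At each fixed $(a,r,c)$, the coefficient $G$ is positive for large $\lambda$:

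* If $P=0$, then $G=r^2$.
* If $P>0$ and $r>r_+$, then $G\to\Gamma>0$ by (29).
* If $P>0$ and $r\le r_+$, then (30) has a positive lower bound independent of $\lambda\ge0$, so $G\to+\infty$.

As $r\to\infty$ we have, uniformly in $a$ and $c$, that $\Gamma\sim r^2$, $W=O(r^4)$ and $\sigma\sim r^3/2M$. The last term of (29) is therefore bounded, uniformly in $\lambda\ge0$. So $G>0$ beyond some radius $r_1$, for all $\lambda\ge0$.

The remaining set $|a|\le a_0$, $r_0\le r\le r_1$, $|c|\le1$ is compact. The open sets $\{G>0\}$ increase with $\lambda$ and cover it. Hence a single value of $\lambda$ makes $G$ positive on all of $\mathcal D$.

### 6.4 The embedding functions

Fix such a $\lambda$, and let $Z$ and $w$ be given by the Lemma with $p=a$. Set

$$z=\Big(\Psi_1,\ \Psi_2,\ Z,\ \tau,\ x+\tfrac12(y-1)\tau,\ y,\ w-\tfrac14\tau^2\Big)\in\mathbb C^3\times\mathbb R^4 .\tag{31}$$

Equations (4), (25) and (27) give

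$$g=\operatorname{Re}(d\Psi_1d\bar\Psi_2)+|dZ|^2+2\,d\tau\,d\big(x+\tfrac12(y-1)\tau\big)+2\,dy\,d\big(w-\tfrac14\tau^2\big).$$

The four ambient blocks have signatures $(2,2)$, $(2,0)$, $(1,1)$ and $(1,1)$.

From $z$ one reads off $y$ and $\tau$, then $c$ from $\operatorname{Re}Z$, then $r$ and $v$, and finally $\sin\theta\,e^{i\tilde\varphi}$ from $\Psi_1$. Each step is continuous, so $z$ is an embedding.

Rotations multiply $\Psi_1$ and $\Psi_2$ by a common phase. The translation $v\mapsto v+v_0$ sends $\Psi_2$ to $\Psi_2-2iav_0\Psi_1$, and adds

$$\big(v_0,\ \tfrac12v_0(y-1),\ 0,\ -\tfrac12v_0\tau-\tfrac14v_0^2\big)$$

to the last four coordinates. These maps are affine isometries. This proves the third result.

**Theorem 3.** *Let $0<a_0<r_0\le M$. For every $|a|\le a_0$, formula (31) is an equivariant isometric embedding in $E^{6,4}$ of the region $\mathbb R_v\times(r_0,\infty)\times S^2$ of the ingoing Kerr space-time. This region contains the exterior and the future event horizon. The embedding is jointly analytic in the point and in $a$. At $a=0$ it embeds the corresponding region of the Schwarzschild space-time of mass $M$.*

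## 7. Discussion and conclusions

The deformation method of [3] does produce the Kerr family, exactly and as a power series in the spin, provided that the undeformed embedding is chosen suitably. The backgrounds used here are not those of Kasner and Fronsdal. They already contain the second rotating plane on which frame dragging acts.

For $0<|a|\le\sqrt3M/2$, Theorems 1 and 2 determine the least dimension of a symmetric embedding of the exterior. This bound on $a$ is the one under which the horizon has nonnegative Gaussian curvature [12]. Theorem 3 holds for all subextremal spins, and lowers from twelve to ten the dimension in which the event horizon is crossed. The embedding of [5] retains other advantages: it is elementary, it is asymptotically flat, and it also crosses the inner horizon. In our embeddings three real functions are obtained from convergent series of quadratures.

We have not decided whether nine dimensions suffice for the exterior when $|a|>\sqrt3M/2$, or for crossing the horizon. Theorem 2 uses the symmetry of the embedding, so the local embedding class of the Kerr metric without that assumption also remains open.

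## References

[1] E. Kasner, Amer. J. Math. **43** (1921) 130.

[2] C. Fronsdal, Phys. Rev. **116** (1959) 778.

[3] R. Kerner and S. Vitale, *Approximate solutions in General Relativity via deformation of embeddings*, arXiv:0801.4868.

[4] R. R. Kuzeev, Gravit. Teor. Otnosit. (Kazan) **16** (1980) and **18** (1981). We rely on the accounts of this work in [3] and [5].

[5] M. Markov and A. Sheykin, *Global isometric embedding of the Kerr spacetime and beyond*, arXiv:2610.24735.

[6] A. A. Sheykin, M. V. Markov and S. A. Paston, *Global embedding of BTZ spacetime using generalized method of symmetric embeddings construction*, arXiv:2107.00752.

[7] T. Fujitani, M. Ikeda and M. Matsumoto, J. Math. Kyoto Univ. **1** (1961) 43.

[8] S. A. Paston and A. A. Sheykin, *Embeddings for Schwarzschild metric: classification and new results*, arXiv:1202.1204.

[9] È. G. Poznyak, *Isometric immersions of two-dimensional Riemannian metrics in Euclidean space*, Russian Math. Surveys **28**:4 (1973) 47.

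[10] W. Walter, *An elementary proof of the Cauchy–Kowalevsky theorem*, Amer. Math. Monthly **92** (1985) 115.

[11] P. L. Duren, *Univalent Functions*, Springer, 1983, Chapter 2.

[12] L. Smarr, Phys. Rev. D **7** (1973) 289.
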